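\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\la}{\lambda}
\newcommand{\B}{\mathcal B}
\newcommand{\Hp}{\mathcal H_p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf A short proof of local solvability and stability for the inverse\\[0.2cm]
Sturm-Liouville problem with spectral parameter\\[0.2cm] in the boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Chitorkin and Bondarenko proved local solvability and stability for the recovery of a complex distribution potential and of a polynomial boundary condition from a subspectrum, when the other boundary condition contains entire functions. We give a short self-contained proof of their theorem under the same hypotheses. The nonlinear part of the argument is reduced to one energy identity in a weighted Paley-Wiener space. Neither the method of spectral mappings nor any earlier inverse spectral theorem is used. We also reprove their uniqueness criterion and their sufficient conditions for completeness and basicity.

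\medskip

{\bf Keywords:} inverse spectral problems; distribution potential; eigenparameter-dependent boundary conditions; generalized Cauchy data; energy identity; local solvability; stability.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B07 34B24 34L40

\vspace{1cm}

\section{Introduction} \label{sec:intro}

The subject of this paper is the eigenvalue problem $L = L(\sigma, p_1, p_2, f_1, f_2)$ given by
\begin{gather} \label{eqv}
-y'' + q(x) y = \la y, \quad x \in (0, \pi), \\ \label{bc}
p_1(\la)y^{[1]}(0) + p_2(\la)y(0) = 0, \quad f_1(\la)y^{[1]}(\pi) + f_2(\la)y(\pi) = 0.
\end{gather}
Here $q = \sigma'$ with a complex-valued $\sigma \in L_2(0,\pi)$, and $y^{[1]} := y' - \sigma y$. The polynomials $p_1$, $p_2$ have no common zeros, and the functions $f_1$, $f_2$ are entire.

The inverse problem asks for $\sigma$, $p_1$, and $p_2$ when $f_1$, $f_2$, and a sequence of eigenvalues are known. The main theorem of Chitorkin and Bondarenko \cite[Theorem~2.3]{CB} states that this problem is locally solvable and Lipschitz stable. Our purpose is to prove that theorem directly from the differential equation.

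The classical inverse Sturm-Liouville theory is presented in \cite{PT87, FY01}. Freiling and Yurko \cite{FY10} treated polynomial boundary conditions by the method of spectral mappings, which was extended in \cite{CB1} to such problems with distribution potentials. Boundary conditions with entire functions were studied by Bondarenko \cite{Bond20} as a common framework for partial inverse problems, such as that of Hochstadt and Lieberman. Her scheme first finds the Cauchy data (cf.\ Rundell and Sacks \cite{RS92}) from a linear moment problem, and then finds the potential from the Cauchy data.

The proof in \cite{CB}, which is the only one known to us, follows this scheme. Its difficult, nonlinear step is quoted from \cite[Theorem~2.7]{CB3}. There the generalized Cauchy data are converted into eigenvalues and weight numbers. A finite part of these, where multiple eigenvalues may split, is handled by an integral equation on a contour and by reconstruction formulas for $\sigma$ and for the polynomials. The remaining part is handled by the results of \cite{CB2}, and both parts rest on \cite{CB1}. The later uniform stability results \cite{Bond24, BC25} also use the method of spectral mappings.

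We replace this chain by the following observation. If $\varphi$ is the solution that satisfies the left boundary condition, then $\varphi^{[1]} + i\rho\varphi$, after subtraction of its leading term, moves with $x$ through an increasing family of Hilbert spaces of entire functions of $\rho = \sqrt\la$. For a suitable weight, the principal contribution of each new piece of $\sigma$ is orthogonal to everything accumulated before. This gives an energy identity, and Gronwall's argument bounds the difference of two sets of coefficients by the difference of their Cauchy data. The bound yields uniqueness and stability at once. It also yields solvability, since it lets us carry the invertibility of the linearized problem along a segment from an explicit case. No transformation operators, eigenvalue asymptotics, or Weyl functions are needed, and all degrees of the polynomials are treated together.

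Several ideas come from earlier work. Energy estimates in the space variable go back, for the real impedance problem, at least to Symes \cite{Sym83}. A frequency-domain argument based on causality and on a nonlinear Plancherel equality was given by Sylvester, Winebrenner, and Gylys-Colwell \cite{SWG96}. Our identity is of the same kind, adapted to complex distribution potentials and polynomial boundary conditions. The spaces we use are elementary de Branges spaces \cite{dB68}, and the use of the inverse function theorem is in the spirit of \cite{PT87}. In the linear step we keep the vectors $v_n$, the Schwarz lemma estimates, and the necessity argument of \cite{Bond20, CB}.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:prelim}, we describe the function spaces and solve the direct problem. The energy identity and the nonlinear step occupy Section~\ref{sec:cauchy}. The uniqueness criterion is obtained in Section~\ref{sec:uniq}, and the main theorem in Section~\ref{sec:stab}. Section~\ref{sec:suff}, which is not needed for the main theorem, deals with completeness and basicity.

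Everywhere below, $\la = \rho^2$, $\la_n = \rho_n^2$, and $\tau = \Im\rho$. The letters $C$ and $c$ stand for various positive constants. An isomorphism is a bounded linear bijection.

\section{Main results} \label{sec:main}

Following \cite{SS03}, we read \eqref{eqv} as the system
\begin{equation} \label{sys}
y' = \sigma y + y^{[1]}, \quad (y^{[1]})' = -\sigma y^{[1]} - (\sigma^2 + \la) y, \qquad y, y^{[1]} \in AC[0,\pi].
\end{equation}
Fix an integer $p \ge 1$. A pair of polynomials $p_1(\la) = \sum a_j\la^j$, $p_2(\la) = \sum b_j \la^j$ is called {\it normalized} if
\begin{itemize}
\item for odd $p$: $p_1$ is monic of degree $(p-1)/2$ and $\deg p_2 \le (p-1)/2$;
\item for even $p$: $p_2$ is monic of degree $p/2$ and $\deg p_1 < p/2$.
\end{itemize}
The normalized pairs without common zeros form the class $\mathcal R_p$. All problems $L$, $\tilde L$ below have their polynomials in $\mathcal R_p$ and share the same $p$, $f_1$, $f_2$. A tilde marks the objects related to $\tilde L$.

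Let $\varphi(x,\la)$ solve \eqref{sys} with $\varphi(0,\la) = p_1(\la)$, $\varphi^{[1]}(0,\la) = -p_2(\la)$. The eigenvalues of $L$ are the zeros of
$$
\Delta(\la) = f_1(\la)\Delta_1(\la) + f_2(\la)\Delta_0(\la), \qquad \Delta_0(\la) := \varphi(\pi,\la), \quad \Delta_1(\la) := \varphi^{[1]}(\pi,\la).
$$
For a sequence $\{\la_n\}_{n \ge 1}$, let $\nu_n$ be the number of indices $j < n$ with $\la_j = \la_n$. The sequence is a {\it subspectrum} of $L$ if $\Delta^{(\nu_n)}(\la_n) = 0$ for all $n$. It belongs to the class $\mathcal S$ if its terms are distinct, and to the class $\mathcal A$ if $\rho_n \ne 0$, $\Im \rho_n = O(1)$, and $\{\rho_n^{-1}\} \in l_2$.

\begin{ip} \label{ip:main}
Recover $\sigma$, $p_1$, and $p_2$ from a subspectrum $\{\la_n\}_{n \ge 1}$ of $L$, assuming that $p$, $f_1$, and $f_2$ are known.
\end{ip}

On the Hilbert space $\Hp = L_2(0,\pi) \oplus L_2(0,\pi) \oplus \mathbb C^p$, we use the bilinear pairing
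$$
\langle [H_1, H_2, h_1, \dots, h_p], [G_1, G_2, g_1, \dots, g_p] \rangle = \int_0^\pi (H_1 G_1 + H_2 G_2)\,dt + \sum_{j=1}^p h_j g_j.
$$
Put $(\psi_1, \psi_2) = (\sin, \cos)$ for odd $p$ and $(\psi_1, \psi_2) = (\cos, \sin)$ for even $p$. The vectors introduced in \cite{CB} are $v_n := v^{(\nu_n)}(\la_n)$, where $v$ is the entire $\Hp$-valued function
\begin{equation} \label{defv}
v(\la) = \big[f_1 \rho^p \psi_1(\rho t),\ f_2 \rho^{p-1}\psi_2(\rho t),\ \underbrace{f_1,\ f_2,\ \la f_1,\ \la f_2,\ \la^2 f_1, \dots}_{p \text{ entries}}\big], \quad f_j = f_j(\la).
\end{equation}

The next three theorems are Theorems~2.1, 2.3, and~2.2 of \cite{CB}, respectively. The second of them is the main one.

\begin{thm} \label{thm:uniq}
A subspectrum $\{\la_n\}_{n\ge1}$ determines the solution of Inverse Problem~\ref{ip:main} uniquely if and only if $\{v_n\}_{n \ge 1}$ is complete in $\Hp$.
\end{thm}

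\begin{thm} \label{thm:stab}
Let $\{\tilde\la_n\}_{n \ge 1} \in \mathcal S \cap \mathcal A$ be a subspectrum of a problem $\tilde L$, and let $\{\tilde v_n\}_{n\ge1}$ be an unconditional basis in $\Hp$. Suppose that, for some $c_1, c_2, c_3 > 0$, some real numbers $\alpha_n$, and all $n \ge 1$,
\begin{gather} \label{fup}
|f_1(\rho^2)| \le c_1|\tilde\rho_n|^{\alpha_n}, \quad |f_2(\rho^2)| \le c_1|\tilde\rho_n|^{\alpha_n+1} \quad \text{for } |\rho - \tilde\rho_n| \le c_2, \\ \label{flow}
|f_1(\tilde\la_n)|^2 + |\tilde\la_n|^{-1}|f_2(\tilde\la_n)|^2 \ge c_3|\tilde\la_n|^{\alpha_n}.
\end{gather}
Then there are $\varepsilon, C > 0$, depending only on $\tilde L$ and $\{\tilde\la_n\}_{n\ge1}$, with the following property. Every complex sequence $\la_n = \rho_n^2$, $n \ge 1$, such that
$$
\Omega := \bigg(\sum_{n=1}^\infty |\rho_n - \tilde\rho_n|^2\bigg)^{1/2} \le \varepsilon
$$
is a subspectrum of a unique problem $L$ with $\sigma \in L_2(0,\pi)$ and $(p_1,p_2) \in \mathcal R_p$, and
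\begin{equation} \label{stab}
\|\sigma - \tilde\sigma\|_{L_2(0,\pi)} \le C\Omega, \quad |a_j - \tilde a_j| \le C\Omega, \quad |b_j - \tilde b_j| \le C\Omega \quad \text{for all } j.
\end{equation}
\end{thm}

\begin{thm} \label{thm:basis}
Let $\{\la_n\}_{n\ge1} \in \mathcal S$ be a subspectrum of $L$ that contains no common zero of $f_1$ and $f_2$.
\begin{enumerate}
\item Completeness of $\{\sin\rho_n t\}_{n > p}$ in $L_2(0,2\pi)$ implies completeness of $\{v_n\}_{n\ge1}$ in $\Hp$.
\item If $\{\la_n\}_{n\ge1} \in \mathcal A$ and $\{\sin\rho_n t\}_{n > p}$ is a Riesz basis in $L_2(0,2\pi)$, then $\{v_n\}_{n\ge1}$ is an unconditional basis in $\Hp$.
\end{enumerate}
\end{thm}

Let us state the result on which our proofs are based. Put
$$
E(x,\rho) := \varphi^{[1]}(x,\la) + i\rho\,\varphi(x,\la), \qquad \omega(\rho) := \kappa(\rho - i)^p,
$$
where $\kappa = i$ for odd $p$ and $\kappa = -1$ for even $p$. A pair $(p_1,p_2)$ is normalized exactly when
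$$
Q(\rho) := E(0,\rho) - \omega(\rho) = i\rho\, p_1(\rho^2) - p_2(\rho^2) - \omega(\rho)
$$
lies in the space $\mathcal P$ of polynomials of degree less than $p$. Thus $(p_1,p_2) \mapsto Q$ is an affine bijection of the set of all normalized pairs, with or without common zeros, onto $\mathcal P$.

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$, applied to functions of $\rho$, refer to the space
$$
\mathcal L := L_2\big(\mathbb R, (1+\rho^2)^{-p}d\rho\big).
$$
For $0 \le a \le \pi$, let $\B_a$ consist of the entire functions of exponential type at most $a$ whose restrictions to $\mathbb R$ lie in $\mathcal L$. We collect the unknowns in the vector
$$
\theta = (\sigma, Q) \in \Theta := L_2(0,\pi) \oplus \mathcal P, \qquad \|\theta\|^2 := \pi\|\sigma\|_{L_2(0,\pi)}^2 + \|Q\|^2,
$$
and define
\begin{equation} \label{defPhi}
\Phi(\theta) := E(\pi,\rho) - e^{i\rho\pi}\omega(\rho) = \Delta_1(\la) + i\rho\Delta_0(\la) - e^{i\rho\pi}\omega(\rho).
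\end{equation}

\begin{thm} \label{thm:cauchy}
The map $\Phi$ is a $C^1$-diffeomorphism of $\Theta$ onto an open subset of $\B_\pi$. For each $r > 0$, there is a constant $C_r$ such that
\begin{equation} \label{lower}
\|\theta - \tilde\theta\| \le C_r \|\Phi(\theta) - \Phi(\tilde\theta)\| \quad \text{whenever } \|\theta\|, \|\tilde\theta\| \le r.
\end{equation}
\end{thm}

Up to a fixed affine isomorphism, $\Phi(\theta)$ is the set of generalized Cauchy data of \cite{CB} (see Section~\ref{sec:uniq}). So Theorem~\ref{thm:cauchy} contains the result that \cite{CB} takes from \cite{CB3}, together with an estimate that is uniform on balls.

\section{Preliminaries} \label{sec:prelim}

In this section, we describe the spaces $\B_a$ and show that $\Phi$ is continuously differentiable. Besides elementary complex and functional analysis, the paper relies on three textbook facts.
\begin{itemize}
\item {\it Paley-Wiener theorem} \cite{Young}. An entire function has exponential type at most $a$ and lies in $L_2(\mathbb R)$ if and only if it equals $\int_{-a}^a \xi(t)e^{i\rho t}dt$ with $\xi \in L_2(-a,a)$.
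\item {\it Inverse function theorem.} If the derivative of a $C^1$-map between Banach spaces is an isomorphism at some point, then the map is a $C^1$-diffeomorphism between neighborhoods of this point and of its image.
\item {\it Riesz bases} \cite[Chapter~VI]{GK69}, \cite{Young}. Nonzero vectors $e_n$ of a Hilbert space form an unconditional basis if and only if the vectors $e_n/\|e_n\|$ form a Riesz basis. A sequence is a Riesz basis if and only if taking scalar products with its terms is an isomorphism onto $l_2$. By complex conjugation, the same holds in $\Hp$ with the pairing $\langle\cdot,\cdot\rangle$.
\end{itemize}

Denote by $\chi_a$ the indicator function of $(0,a)$ and put
$$
J(\sigma, Q) := Q(\rho) - \omega(-\rho)\int_0^\pi \sigma(s)e^{-2i\rho s}\,ds.
$$

\begin{lem} \label{lem:J}
The operator $J \colon \Theta \to \mathcal L$ is an isometry, and
\begin{equation} \label{range}
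e^{-i\rho a}\B_a = \{J(\chi_a\sigma, Q) \colon (\sigma,Q) \in \Theta\}, \quad 0 \le a \le \pi.
\end{equation}
\end{lem}

\begin{proof}
Since $|\omega(-\rho)|^2 = (1+\rho^2)^p$ on $\mathbb R$, division by $\omega(-\rho)$ maps $\mathcal L$ isometrically onto $L_2(\mathbb R)$. The fraction $Q(\rho)/\omega(-\rho)$ is a linear combination of the functions $(\rho+i)^{-j}$, $1 \le j \le p$, which are constant multiples of $\int_0^\infty t^{j-1}e^{-t}e^{i\rho t}dt$. On the other hand,
$$
\int_0^\pi \sigma(s)e^{-2i\rho s}\,ds = \frac12\int_{-2\pi}^0 \sigma(-t/2)e^{i\rho t}\,dt.
$$
By the Plancherel theorem, this integral is orthogonal to $Q(\rho)/\omega(-\rho)$ in $L_2(\mathbb R)$, and its squared norm is $\pi\|\sigma\|^2_{L_2(0,\pi)}$. Hence $J$ is an isometry.

The inclusion $e^{i\rho a}J(\chi_a\sigma,Q) \in \B_a$ is clear. Conversely, given $F \in \B_a$, let $Q \in \mathcal P$ be the Taylor polynomial of order $p-1$ of $e^{-i\rho a}F$ at $\rho = -i$. Then $(F - e^{i\rho a}Q)/\omega(-\rho)$ is entire, has type at most $a$, and lies in $L_2(\mathbb R)$. So it equals $\int_{-a}^a \xi(t)e^{i\rho t}dt$, and the substitution $t = a - 2s$ gives \eqref{range}.
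\end{proof}

By Lemma~\ref{lem:J}, each $\B_a$ is closed in $\mathcal L$, and each $F \in \B_\pi$ satisfies
\begin{equation} \label{point}
|F(\rho)| \le K(1+|\rho|)^p e^{\pi|\tau|}, \quad \rho \in \mathbb C,
\end{equation}
with $K = C\|F\|$. For entire $F$, define
$$
(RF)(\rho) := F(-\rho), \qquad (DF)(\rho) := \frac{F(\rho) - F(-\rho)}{2i\rho}.
$$
Whenever an entire function satisfies \eqref{point}, we have
\begin{equation} \label{pointD}
|(DF)(\rho)| \le CK(1+|\rho|)^{p-1}e^{\pi|\tau|}, \quad \text{and so} \quad \|DF\| \le CK
\end{equation}
(for $|\rho| < 1$, use the maximum principle). Thus $R$ and $D$ are bounded operators on $\B_\pi$ that preserve every $\B_a$.

Now we turn to the differential equation. Since $RE = \varphi^{[1]} - i\rho\varphi$ and $DE = \varphi$, the system \eqref{sys} gives
\begin{equation} \label{eqE}
E' = i\rho E - \sigma RE - \sigma^2 DE, \qquad E(0,\cdot) = \omega + Q.
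\end{equation}
Put $k(x) := E(x,\cdot) - e^{i\rho x}\omega$ and $d(x) := D(e^{i\rho x}\omega)$, so that $k(0) = Q$ and $k(\pi) = \Phi(\theta)$. Multiplying \eqref{eqE} by $e^{-i\rho x}$ and integrating, we get the equivalent equation
\begin{equation} \label{eqk}
k(x) = e^{i\rho x}J(\chi_x\sigma,Q) - \int_0^x e^{i\rho(x-s)}N(s)\,ds, \qquad N := \sigma Rk + \sigma^2(Dk + d).
\end{equation}
Let $\mathcal K$ be the Banach space of continuous functions $k \colon [0,\pi] \to \mathcal L$ such that $k(x) \in \B_x$ for all $x$, with the maximum norm. By \eqref{pointD} and dominated convergence, $d \in \mathcal K$.

\begin{lem} \label{lem:direct}
The map $\theta \mapsto k$ is a $C^1$-map of $\Theta$ into $\mathcal K$, bounded on bounded sets. In particular, $\Phi \in C^1(\Theta, \B_\pi)$. Moreover, $\Phi'(0) = e^{i\rho\pi}J$.
\end{lem}

\begin{proof}
Write \eqref{eqk} as $k = k^0_\theta + V_\sigma k$, where
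\begin{align*}
k^0_\theta(x) &:= e^{i\rho x}J(\chi_x\sigma,Q) - \int_0^x e^{i\rho(x-s)}\sigma^2(s)d(s)\,ds, \\
(V_\sigma k)(x) &:= -\int_0^x e^{i\rho(x-s)}\big(\sigma(s)R + \sigma^2(s)D\big)k(s)\,ds,
\end{align*}
with Bochner integrals in $\mathcal L$. Multiplication by $e^{i\rho x}$ is a strongly continuous unitary group on $\mathcal L$, and $e^{i\rho(x-s)}\B_s \subset \B_x$ for $s \le x$. Hence $k^0_\theta \in \mathcal K$, and $V_\sigma$ is a bounded operator on $\mathcal K$. Each of them is the sum of a bounded linear and a bounded quadratic function of $\theta$. Iterating the integral, we get
$$
\|V_\sigma^n\| \le \frac{1}{n!}\bigg(\int_0^\pi \big(|\sigma| + \|D\|\,|\sigma|^2\big)ds\bigg)^n.
$$
Therefore $I - V_\sigma$ is invertible, and $k := (I - V_\sigma)^{-1}k^0_\theta$ is a $C^1$-function of $\theta$, bounded on bounded sets. As $\theta \to 0$, we have $k(\pi) = e^{i\rho\pi}J\theta + O(\|\theta\|^2)$.

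It remains to identify this $k$ with $E - e^{i\rho x}\omega$. By \eqref{point}, point evaluations are continuous on $\B_\pi$, so \eqref{eqk} holds at every $\rho$. Thus $e^{i\rho x}\omega + k$ solves \eqref{eqE}. For fixed $\rho \ne 0$, \eqref{eqE} is a linear initial value problem with integrable coefficients for the pair $E(x,\pm\rho)$, and so its solution is unique.
\end{proof}

\section{Inverse problem by the generalized Cauchy data} \label{sec:cauchy}

In this section, we derive the energy identity and deduce Theorem~\ref{thm:cauchy} from it. For $\theta, \tilde\theta \in \Theta$, a hat denotes a difference: $\hat\sigma = \sigma - \tilde\sigma$, $\hat k = k - \tilde k$, and so on.

\begin{lem} \label{lem:energy}
The function $\|\hat k(x)\|^2$ is absolutely continuous on $[0,\pi]$, and
\begin{equation} \label{energy}
\frac{d}{dx}\|\hat k(x)\|^2 = \pi|\hat\sigma(x)|^2 - 2\Re\big(\hat N(x), \hat k(x)\big) \quad \text{a.e.}
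\end{equation}
\end{lem}

\begin{proof}
In view of \eqref{eqk},
$$
m(x) := J(\hat\sigma,\hat Q) - \int_0^x e^{-i\rho s}\hat N(s)\,ds = e^{-i\rho x}\hat k(x) + J\big((1-\chi_x)\hat\sigma, 0\big).
$$
By Lemma~\ref{lem:J}, the last term is orthogonal to $e^{-i\rho x}\B_x$, and this subspace contains both $e^{-i\rho x}\hat k(x)$ and $e^{-i\rho x}\hat N(x)$. Consequently,
$$
\|m(x)\|^2 = \|\hat k(x)\|^2 + \pi\int_x^\pi|\hat\sigma(s)|^2ds.
$$
Since $m$ is a primitive of an integrable $\mathcal L$-valued function, $\|m\|^2$ is absolutely continuous, and the same orthogonality gives
$$
\frac{d}{dx}\|m(x)\|^2 = -2\Re\big(e^{-i\rho x}\hat N(x), m(x)\big) = -2\Re\big(\hat N(x), \hat k(x)\big).
$$
The last two formulas imply \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
{\bf Step 1.} Let $\|\theta\|, \|\tilde\theta\| \le r$. The constants in this step depend only on $r$ and $p$. Put $\gamma := 1 + |\sigma| + |\tilde\sigma| \in L_2(0,\pi)$. From the relation
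$$
\hat N = (\sigma R + \sigma^2D)\hat k + \hat\sigma\big(R\tilde k + (\sigma + \tilde\sigma)(D\tilde k + d)\big)
$$
and Lemma~\ref{lem:direct}, we get $\|\hat N\| \le C(\gamma^2\|\hat k\| + \gamma|\hat\sigma|)$. Hence $2\|\hat N\|\,\|\hat k\| \le \frac\pi2|\hat\sigma|^2 + C\gamma^2\|\hat k\|^2$, and \eqref{energy} yields
$$
\frac{d}{dx}\|\hat k\|^2 + C\gamma^2\|\hat k\|^2 \ge \frac\pi2|\hat\sigma|^2.
$$
Multiply by $\exp\big(C\int_0^x\gamma^2ds\big) \ge 1$ and integrate over $(0,\pi)$:
$$
\exp\bigg(C\int_0^\pi\gamma^2ds\bigg)\|\hat k(\pi)\|^2 \ge \|\hat Q\|^2 + \frac\pi2\|\hat\sigma\|^2_{L_2(0,\pi)} \ge \frac12\|\theta - \tilde\theta\|^2.
$$
This proves \eqref{lower}. In particular, $\Phi$ is injective.

\smallskip

{\bf Step 2.} Fix $\theta$ and put $r := \|\theta\| + 1$, $A_t := \Phi'(t\theta)$ for $t \in [0,1]$. Applying \eqref{lower} to the points $t\theta + s\eta$ and $t\theta$ and letting $s \to 0$, we obtain
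$$
\|\eta\| \le C_r\|A_t\eta\|, \quad \eta \in \Theta, \quad t \in [0,1].
$$
So, if $A_t \colon \Theta \to \B_\pi$ is an isomorphism, then $\|A_t^{-1}\| \le C_r$, and every $A_{t'}$ with $\|A_{t'} - A_t\| < 1/C_r$ is an isomorphism too. The operator $A_0 = e^{i\rho\pi}J$ is an isomorphism by Lemma~\ref{lem:J}, and $t \mapsto A_t$ is uniformly continuous. After finitely many steps, we find that $A_1 = \Phi'(\theta)$ is an isomorphism. By the inverse function theorem, the injective map $\Phi$ is a diffeomorphism onto an open set.
\end{proof}

\section{Uniqueness} \label{sec:uniq}

In this section, we connect $\Phi$ with the vectors $v_n$ and prove Theorem~\ref{thm:uniq}. For an element $u = [H_1,H_2,h_1,\dots,h_p]$ of $\Hp$, put $F_u(\rho) := U_1(\la) + i\rho\,U_0(\la)$, where
\begin{align*}
U_1(\la) &:= \rho^p\int_0^\pi H_1(t)\psi_1(\rho t)\,dt + \sum_{1 \le 2j+1 \le p} h_{2j+1}\la^j, \\
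U_0(\la) &:= \rho^{p-1}\int_0^\pi H_2(t)\psi_2(\rho t)\,dt + \sum_{2 \le 2j+2 \le p} h_{2j+2}\la^j.
\end{align*}
By the Paley-Wiener theorem, each $F \in \B_\pi$ is, in a unique way, the sum of a polynomial from $\mathcal P$ (its Taylor polynomial at zero) and of $\rho^p\int_{-\pi}^\pi\xi(t)e^{i\rho t}dt$ with $\xi \in L_2(-\pi,\pi)$. Separating the even and odd parts, we see that $u \mapsto F_u$ is an isomorphism of $\Hp$ onto $\B_\pi$. (The generalized Cauchy data of \cite{CB} are the entries of the vector $u$ for which $F_u = E(\pi,\rho) - \kappa\rho^pe^{i\rho\pi}$.)

By \eqref{defv}, we have $\langle u, v(\la)\rangle = f_1U_1 + f_2U_0$. Hence, comparing the even and odd parts in \eqref{defPhi}, we obtain
\begin{equation} \label{link}
\Phi(\theta) = \Phi(\tilde\theta) + F_u \quad \Longrightarrow \quad \Delta(\la) = \tilde\Delta(\la) + \langle u, v(\la)\rangle.
\end{equation}

\begin{cor} \label{cor:local}
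For each problem $\tilde L$, there are $\delta, C > 0$ such that, for every $u \in \Hp$ with $\|u\| \le \delta$, there exists a problem $L$ with $(p_1,p_2) \in \mathcal R_p$ satisfying
$$
\Phi(\theta) = \Phi(\tilde\theta) + F_u, \qquad \|\theta - \tilde\theta\| \le C\|u\|.
$$
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cauchy}, the map $\Phi^{-1}$ is defined and Lipschitz near $\Phi(\tilde\theta)$. This gives $\theta$. One polynomial of a normalized pair is monic of fixed degree, so its zeros depend continuously on $\theta$. Therefore, for small $\delta$, the other polynomial still does not vanish at them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $\{\la_n\}_{n\ge1}$ be a subspectrum of $\tilde L$. For any problem $L$, define $u$ by $F_u = \Phi(\theta) - \Phi(\tilde\theta)$. By \eqref{link}, $\{\la_n\}_{n\ge1}$ is a subspectrum of $L$ if and only if
\begin{equation} \label{orth}
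\langle u, v_n\rangle = 0, \quad n \ge 1.
\end{equation}
If $\{v_n\}_{n\ge1}$ is complete, then \eqref{orth} forces $u = 0$, and $\theta = \tilde\theta$ because $\Phi$ is injective. Otherwise, \eqref{orth} has a solution with $0 < \|u\| \le \delta$, and Corollary~\ref{cor:local} provides a different problem with the same subspectrum.
\end{proof}

\section{Local solvability and stability} \label{sec:stab}

In this section, we prove the main theorem. By \eqref{link} and Corollary~\ref{cor:local}, only a linear question is left: to find a small $u \in \Hp$ such that
\begin{equation} \label{moment}
\langle u, v(\la_n)\rangle = -\tilde\Delta(\la_n), \quad n \ge 1.
\end{equation}
The constants below depend only on $\tilde L$ and $\{\tilde\la_n\}_{n\ge1}$.

\begin{lem} \label{lem:pert}
Under the hypotheses of Theorem~\ref{thm:stab}, for $n \ge 1$ and $|\rho - \tilde\rho_n| \le c_2$, we have
$$
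\|v(\rho^2) - \tilde v_n\| + |\tilde\Delta(\rho^2)| \le C\|\tilde v_n\|\,|\rho - \tilde\rho_n|.
$$
\end{lem}

\begin{proof}
Put $\mu_n := |\tilde\rho_n|^{\alpha_n+p}$. The function $\tilde E = \tilde E(\pi,\cdot)$ satisfies \eqref{point} with some $K$, and $\tilde\Delta_1 = (\tilde E + R\tilde E)/2$, $\tilde\Delta_0 = D\tilde E$. So \eqref{pointD} and \eqref{defv} give
$$
\|v(\rho^2)\| + |\tilde\Delta(\rho^2)| \le C\big(|f_1(\rho^2)|(1+|\rho|)^p + |f_2(\rho^2)|(1+|\rho|)^{p-1}\big)e^{\pi|\tau|}.
$$
Since $\{\tilde\la_n\} \in \mathcal A$, we have $|\tau| \le C$ and $1 + |\rho| \le C|\tilde\rho_n|$ in the disc $|\rho - \tilde\rho_n| \le c_2$. By \eqref{fup}, the right-hand side is at most $C\mu_n$ in this disc. The analytic functions $v(\rho^2) - \tilde v_n$ and $\tilde\Delta(\rho^2)$ vanish at its center, so the Schwarz lemma bounds both of them by $C\mu_n|\rho - \tilde\rho_n|$.

It remains to show that $\mu_n \le C\|\tilde v_n\|$. The integrals $\int_0^\pi|\psi_j(\tilde\rho_nt)|^2dt$, $j = 1,2$, are positive, because $\tilde\rho_n \ne 0$. Their lower limits are at least $\pi/2$, because $|\psi_j(z)| \ge |\psi_j(\Re z)|$ and $|\Re\tilde\rho_n| \to \infty$. Hence they are bounded away from zero. Keeping only the first two entries in \eqref{defv} and using \eqref{flow}, we get
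\[
\|\tilde v_n\|^2 \ge c\,|\tilde\rho_n|^{2p}\big(|f_1(\tilde\la_n)|^2 + |\tilde\la_n|^{-1}|f_2(\tilde\la_n)|^2\big) \ge c\,c_3\,\mu_n^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Define
$$
\tilde Tu := \bigg\{\frac{\langle u,\tilde v_n\rangle}{\|\tilde v_n\|}\bigg\}_{n\ge1}, \quad
Tu := \bigg\{\frac{\langle u,v(\la_n)\rangle}{\|\tilde v_n\|}\bigg\}_{n\ge1}, \quad
w := \bigg\{-\frac{\tilde\Delta(\la_n)}{\|\tilde v_n\|}\bigg\}_{n\ge1}.
$$
As $\{\tilde v_n\}_{n\ge1}$ is an unconditional basis, $\tilde T \colon \Hp \to l_2$ is an isomorphism. For $\Omega \le c_2$, Lemma~\ref{lem:pert} gives $\|T - \tilde T\| \le C\Omega$ and $\|w\|_{l_2} \le C\Omega$. So, for small $\varepsilon$, the operator $T$ is an isomorphism with $\|T^{-1}\| \le 2\|\tilde T^{-1}\|$. The vector $u := T^{-1}w$ solves \eqref{moment}, and $\|u\| \le C\Omega$.

Decreasing $\varepsilon$ so that $\|u\| \le \delta$, we apply Corollary~\ref{cor:local}. It gives a problem $L$ with $\|\theta - \tilde\theta\| \le C\Omega$, which implies \eqref{stab}. By \eqref{link} and \eqref{moment}, $\Delta(\la_n) = 0$ for all $n$. The numbers $\la_n$ are distinct, since $T$ is onto. Hence they form a subspectrum of $L$. Finally, $T$ is injective, so $\{v(\la_n)\}_{n\ge1}$ is complete, and $L$ is unique by Theorem~\ref{thm:uniq}.
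\end{proof}

\section{Sufficient conditions for completeness and basicity} \label{sec:suff}

In this section, we obtain Theorem~\ref{thm:basis}. As in \cite[Section~5]{CB}, we pass from $u$ to the function $\Delta_0U_1 - \Delta_1U_0$ and divide out $p$ zeros. The difference is that we show this passage to be an isomorphism, so no intermediate systems of vectors are required.

Let $\mathcal Z$ be the space of even entire functions $Z(\rho)$ of exponential type at most $2\pi$ with finite norm $\big(\int_{\mathbb R}|Z|^2(1+\rho^2)^{1-2p}d\rho\big)^{1/2}$. It is complete by the argument of Lemma~\ref{lem:J}, applied with exponent $2p-1$ and type $2\pi$. For any polynomial $\Pi$ of degree $p$, the formula
\begin{equation} \label{reprZ}
Z(\rho) = P(\la) + \Pi(\la)\int_0^{2\pi}\xi(t)\frac{\sin\rho t}{\rho}\,dt
\end{equation}
defines an isomorphism $(P,\xi) \mapsto Z$ of $\mathcal P \oplus L_2(0,2\pi)$ onto $\mathcal Z$. Indeed, this map is bounded. Given $Z$, the polynomial $P$ has to interpolate $Z(\sqrt\la)$ at the zeros of $\Pi$, counted with multiplicities. Then the Paley-Wiener theorem for the odd function $\rho(Z - P)/\Pi$ gives a unique $\xi$.

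Note that $\Delta_0$ and $\Delta_1$ have no common zeros, since the initial values of $\varphi$ never vanish together.

\begin{lem} \label{lem:W}
The map $u \mapsto \Delta_0U_1 - \Delta_1U_0$ is an isomorphism of $\Hp$ onto $\mathcal Z$.
\end{lem}

\begin{proof}
Put $W_GF := D(G \cdot RF)$ and $E := E(\pi,\cdot)$. Then $\Delta_0U_1 - \Delta_1U_0 = W_EF_u$, so we have to study $W_E$ on $\B_\pi$. Write $E = E_0 + G$, where $E_0 := \kappa(\rho+i)^pe^{i\rho\pi}$. By Lemma~\ref{lem:direct}, $G \in \B_\pi$.

For $F = e^{i\rho\pi}J(h,P)$ with $(h,P) \in \Theta$, we have
$$
W_{E_0}F = \kappa D\big((\rho+i)^pP(-\rho)\big) - \kappa^2(\la+1)^p\int_0^\pi h(s)\frac{\sin2\rho s}{\rho}\,ds.
$$
The first term is a polynomial in $\la$ of degree less than $p$. Replacing it by $P(\la)$, we get an isomorphism, by \eqref{reprZ} with $\Pi = (\la+1)^p$. So $W_{E_0}$ is an isomorphism plus an operator of finite rank.

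Next, by \eqref{point} and the maximum principle, $|W_GF| \le C\|F\|$ for $|\rho| \le 1$, and
$$
|(W_GF)(\rho)| \le C\|F\|\,|\rho|^{p-1}\big(|G(\rho)| + |G(-\rho)|\big), \quad \rho \in \mathbb R, \quad |\rho| \ge 1.
$$
A weakly null sequence in $\B_\pi$ is bounded and tends to zero pointwise. By dominated convergence, its image under $W_G$ tends to zero in $\mathcal Z$. Thus $W_G$ is compact. By the Fredholm alternative, it remains to check that $W_E = W_{E_0} + W_G$ is injective.

Let $\Delta_0U_1 = \Delta_1U_0$. Since $\Delta_0$ and $\Delta_1$ have no common zeros, $U_j = g\Delta_j$ for $j = 0,1$ with an entire $g(\la)$, that is, $F_u = g(\rho^2)E$. As $|\rho| \to \infty$ in the half-plane $\tau \le 0$, Lemma~\ref{lem:J} and the Riemann-Lebesgue lemma give
$$
e^{-i\rho\pi}F_u = o(|\rho|^p), \qquad e^{-i\rho\pi}E = \omega(\rho) + o(|\rho|^p).
$$
Hence $g(\la) \to 0$ as $|\la| \to \infty$. By Liouville's theorem, $g = 0$, and so $u = 0$.
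\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The equality $\Delta(\la_n) = 0$ means that, at $\la_n$, the nonzero vectors $(f_1,f_2)$ and $(\Delta_0,-\Delta_1)$ are proportional. Hence there are $\beta_n \ne 0$ such that
$$
\langle u,v_n\rangle = \beta_nZ(\rho_n), \qquad Z := \Delta_0U_1 - \Delta_1U_0.
$$
Represent $Z$ by \eqref{reprZ} with $\Pi(\la) = \prod_{n=1}^p(\la - \la_n)$. By Lemma~\ref{lem:W}, the map $u \mapsto (P,\xi)$ is an isomorphism. Put
$$
z_n := Z(\rho_n) = P(\la_n) \quad (n \le p), \qquad
z_n := \frac{\rho_nZ(\rho_n)}{\Pi(\la_n)} = \frac{\rho_nP(\la_n)}{\Pi(\la_n)} + \int_0^{2\pi}\xi(t)\sin\rho_nt\,dt \quad (n > p).
$$

1. If $\langle u,v_n\rangle = 0$ for all $n$, then all $z_n$ vanish. The first $p$ of these equalities give $P = 0$, and the others give $\xi = 0$. So $u = 0$.

2. We have $|\rho_nP(\la_n)/\Pi(\la_n)| \le C\|P\|\,|\rho_n|^{-1}$ for $n > p$, and $\{\rho_n^{-1}\} \in l_2$. Therefore $(P,\xi) \mapsto \{z_n\}_{n\ge1}$ is a bounded block triangular operator whose diagonal blocks are isomorphisms. Thus $u \mapsto \{z_n\}_{n\ge1}$ is an isomorphism onto $l_2$. Each $z_n$ is a fixed nonzero multiple of $\langle u,v_n\rangle$, so suitable nonzero multiples of the vectors $v_n$ form a Riesz basis. Hence $\{v_n\}_{n\ge1}$ is an unconditional basis.
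\end{proof}

\end{document}
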